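# Late News: When and How Much Information Distorts a Waiting-Line Auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ agents who choose when to line up for $k$ items while an announcer reports on the line. Hirsch and Tang (2025) showed that "sudden bad news" suffices for assortative inefficiency. We give a condition that is necessary and sufficient in cutoff equilibria, and we determine how large the inefficiency can be. Let $k=\lfloor\alpha n\rfloor$, and let the value density be positive and continuous near the market-clearing value. The largest expected number of misallocated items, over all information policies and all equilibria, has exact order $\sqrt n$. If the density is nonincreasing above that value, this number is $(0.903\ldots+o(1))\sqrt{n\alpha(1-\alpha)}$, and one message suffices to attain it. The largest surplus gain has order $\sqrt n$ if an explicit condition on the distribution holds, and is $o(\sqrt n)$ otherwise. (*JEL* D44, D61, D82)

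## 1 Introduction

When a scarce good goes to whoever comes first, people compete by coming early. Think of a walk-in clinic that hands out the day's appointments when it opens. If patients hear nothing about the line, those who value an appointment most arrive first and are served. If the clinic posts that the line is unexpectedly long, many patients may set out together, and chance then decides among them. The post has misallocated some appointments, though it may also have saved some waiting.

Hirsch and Tang (2025) model this situation. Their main theorem says that an equilibrium is assortatively inefficient if it can reveal *sudden bad news*: a downward jump in beliefs about remaining supply, at a moment when beliefs are already at their most pessimistic. The theorem does not say which other news causes inefficiency, or how much inefficiency news can cause. They also leave open which policy maximizes surplus.

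Theorem 1 answers the first question. At each moment, public beliefs determine an expected market-clearing wait. We say that news is *late* if this wait exceeds the time left. A cutoff equilibrium is efficient if and only if news is never late. Sudden bad news is a strictly narrower criterion: we exhibit an inefficient equilibrium without it.

Theorem 2 answers the second. Under a local smoothness condition, no equilibrium of any policy misallocates more than $O(\sqrt n)$ items in expectation. This covers asymmetric and mixed equilibria, and rushes coordinated by uninformative messages. We also construct exact equilibria of *alarm policies*, which count the line once and send at most one message. These attain the order $\sqrt n$. For a class of distributions that includes the uniform, they attain the optimal constant.

The upper bound comes from preemption. An agent who expects to be rationed can avoid it by arriving slightly earlier. He accepts the risk only if he hopes that the line will fill still later, and that hope must in turn survive the same deviation. The only thing that can support this chain is uncertainty about aggregate demand, which has order $\sqrt n$.

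Theorem 3 turns to welfare. It identifies exactly when information can raise surplus by order $\sqrt n$, with no monotonicity assumption on the hazard rate. Whenever it can, an alarm policy achieves the largest gain up to a factor independent of $n$. Under a strictly increasing hazard rate a lottery gains order $n$, so the best information policy captures only a share of order $n^{-1/2}$ of that gain. We do not identify the exact constant for welfare.

Section 2 sets out the model, Section 3 studies misallocation, and Section 4 studies surplus. Section 5 concludes. The appendix proves the lemmas and constructs the equilibria.

### 1.1 Related Literature

**Multi-Unit Descending Auctions.** Holt and Sherman (1982) treat queues as auctions. Bulow and Klemperer (1994) study frenzies when the price can rise again after a rush. Gretschko, Rasch, and Wambach (2014) prove inefficiency when it cannot and every sale is disclosed. The closest work is Hirsch and Tang (2025), whose model we use. The fact that late news rules out efficiency is essentially the last step of their proof, and our contribution to Theorem 1 is the converse. After an alarm, high types pool at the current time and a gap opens below them. This pattern is familiar from auctions with bid caps (Gavious, Moldovanu, and Sela, 2002).

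**Large Auctions.** Swinkels (2001) proves that large discriminatory and uniform-price auctions are approximately efficient. Feldman et al. (2016) and Hartline, Shah, and vonAllmen (2026) give welfare guarantees for large uniform-price and first-price auctions, respectively. These are sealed-bid formats. Here a designer sees the bids as they arrive and can influence those still to come.

**Money Burning and Maximal Inequalities.** Hartline and Roughgarden (2008) and Condorelli (2012) find the best mechanism when payments are wasted, and we use their expression for surplus. Our moment estimates adapt the proof of Doob's maximal inequality. Lemma 4 is a variant of the Hardy–Littlewood bound of Blackwell and Dubins (1963). The timing of our alarms is modeled on the martingale with which Dubins and Gilat (1978) attain that bound.

## 2 Model

### 2.1 Setup

There are $n$ risk-neutral agents with unit demand and $k<n$ identical items. Values are private and independent, with a common distribution $F$ that is continuous and strictly increasing on $[0,\bar v]$, with $F(0)=0$. A clock $t$ runs down from above $\bar v$ to $0$.

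Each agent can attempt to join the queue once. The first $k$ attempts succeed, with ties broken uniformly. An agent of value $v$ who succeeds at time $t$ receives $v-t$, and everyone else receives $0$. Attempting at time $0$ is free, and we adopt the convention that everyone still outside does so. The queue is *open* until $k$ agents have joined. We write $T$ for the time at which it fills.

### 2.2 Game Procedure

Each clock time has a first *round*, in which the announcer sends a message or stays silent and agents may then attempt. If somebody attempts, she may start another round at the same time by sending a message, and so on. Each agent holds a standing bid, the time at which he will attempt unless a message comes first. He revises it after each message.

Messages are public and are stamped with their time and round. Entries are seen only by the announcer. She commits to an *information policy*, a possibly random rule that sends finitely many messages as a function of past messages and entries.

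### 2.3 Equilibrium

Equilibrium means perfect Bayesian equilibrium. A *plan* chooses a round in which to attempt, using the messages so far and private randomization. Until agent $i$ attempts, play coincides with the *$i$-absent play*, in which he never does. That play is independent of his value, so the payoff of each plan is affine in his value, with slope equal to its winning probability. By the envelope theorem, his equilibrium winning probability $x_i$ is nondecreasing and his payoff is

$$U_i(v)=\int_0^v x_i(w)\,dw. \tag{1}$$

Almost surely nobody joins at a time exceeding his value. We write $\bar x=\frac1n\sum_i x_i$.

Let $D$ be the expected number of the $k$ highest-value agents who receive nothing. An equilibrium is *assortatively efficient* if $D=0$.

In a *cutoff equilibrium*, all agents use the same pure strategy, and higher types attempt weakly earlier along every path of messages. This is the structure used in the proof of Hirsch and Tang's theorem. We assume it in Theorem 1 only.

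Fix a cutoff equilibrium, and a round selected by a stopping rule that depends on the messages. Let $V$ be the supremum of the types that have not yet attempted. Take the viewpoint of an agent outside the queue, after the announcer's move, and condition on the queue being open. Let $\mu(j)$ be his belief that $j$ items remain.

Given $j$, his $n-k+j-1$ outside rivals have independent values drawn from $F$ truncated to $[0,V]$. This is because play so far coincides with the play in which all of them are absent. Hence $Y$, the $k$th highest value among all his $n-1$ rivals, has conditional distribution function

$$\Gamma=\sum_{j=1}^k\mu(j)G_j,\qquad G_j(v)=\Pr\Big(\mathrm{Bin}\big(n-k+j-1,\tfrac{F(v)}{F(V)}\big)\ge n-k\Big)\quad(v\le V). \tag{2}$$

We write $G$ for the prior distribution function of $Y$.

## 3 Results

### 3.1 Benchmark: No Information

Without messages the game is a discriminatory auction. Its symmetric equilibrium has bids $\mathbb E[Y\mid Y<v]$ and is efficient, so that $x_i=G$ (see Hirsch and Tang, 2025, Corollary 1).

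### 3.2 When Information Misallocates

**Definition 1.** The *market-clearing wait* at a round is $P=\int_0^V(1-\Gamma(v))\,dv$, the conditional expectation of $Y$. An equilibrium has *late news* if, at the round selected by some stopping rule, there is positive probability that the queue is open and $P>t$.

In Hirsch and Tang's notation, $P=t_{AE}(V\mid\mu,V)$.

**Theorem 1.** *For every $n$, $k$, $F$ and information policy, a cutoff equilibrium is assortatively inefficient if and only if it has late news.*

Sudden bad news requires that $\mu$ jump down in the first-order stochastic order. It also requires that the belief just before the jump be weakly below every earlier belief. The next example shows that the converse of Hirsch and Tang's theorem is false.

**Example 1.** Let $n=3$ and $k=2$, with values uniform on $[0,1]$. If exactly one agent has joined before time $2/9$, the announcer says so at an independent random time $\tau\in(1/6,2/9)$, where
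$$\Pr(\tau<t)=\frac{6t-1}{3(1-4t)}.$$
Otherwise she is silent. Appendix B gives an equilibrium in which the message always causes a rush. While agents await it, $\mu(1)=12t-2$, so beliefs strictly improve as the clock falls. Their only jump therefore fails the second requirement of sudden bad news. The news is late nonetheless, since it raises $P$ from $t$ to $1/4$.

The difficulty in Theorem 1 is that a rush might be sustained by the fear of later rushes, with no last rush from which to argue backward. We argue from the most severe rushes instead.

Formally, a *rush* is a round at which the queue is open and an interval of types with endpoints $W<V$ attempts. Let $q$ be a participant's conditional chance of success. Then $1/n\le q<1$, because at least one item remains and all outside rivals may take part. If rushes have positive probability, let $q_0\in[1/n,1)$ be the essential infimum of $q$ over all rushes.

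At a given round, let $x(v)$ and $U(v)$ be the conditional winning probability and payoff of a type $v<V$. These types can imitate each other from that round on, so $U(v)=\int_0^vx$. Conditional statements of this kind hold almost surely. By monotonicity it suffices to impose them for a countable dense set of types, and every rush is the round of one of those types.

**Lemma 1.** *Suppose there is no late news and rushes have positive probability. There is a constant $\varepsilon>0$ such that, at any round selected by a stopping rule,*

1. *$x(v)\ge q_0\Gamma(v)$ for $v<V$;*
2. *$x(v)\ge q_0\Gamma(v)+\varepsilon x(v)$ for $0<v<\min\{t,V\}$.*

*Proof of Theorem 1.* Suppose the equilibrium is efficient. Then $x=\Gamma$ at any round. A winner waits at most $t$, so $\int_0^v\Gamma=U(v)\ge\Gamma(v)(v-t)$. Letting $v\uparrow V$ gives $V-P\ge V-t$. Thus there is no late news.

Conversely, suppose there is no late news. If rushes have probability zero, then agents attempt in strict order of value while the queue is open, and the equilibrium is efficient. Suppose instead that rushes have positive probability, and consider one at time $t$.

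By continuity, $U(W)=q(W-t)$, so $W\ge t\ge P>0$. Lemma 1(1) then gives $U(W)>0$, so $W>t$. Also
$$\int_0^W\Gamma=\mathbb E(W-Y)^+\ge W-P\ge W-t.$$
Integrating Lemma 1 over $[0,W]$ therefore yields

$$q(W-t)\ge q_0(W-t)+\varepsilon U(t). \tag{3}$$

A type below $W$ can win only if the queue survives the rush, so his winning probability is at most $\Gamma(W)$. A participant wins surely if $Y<W$, and with probability at least $1/n$ otherwise. Hence $q-\Gamma(W)\ge(1-\Gamma(W))/n\ge(1-q)/n$, and
$$U(t)\ge U(W)-\Gamma(W)(W-t)\ge\frac{1-q}{n}(W-t).$$
Substituting in (3), almost surely every rush has
$$q\ge\frac{q_0+\varepsilon/n}{1+\varepsilon/n}>q_0.$$
This contradicts the definition of $q_0$. ∎

### 3.3 How Much Information Can Misallocate

From now on, fix $F$ and $\alpha\in(0,1)$. Let $k=\lfloor\alpha n\rfloor$ and $\sigma_n=\sqrt{n\alpha(1-\alpha)}$, and define the market-clearing value $v^*$ by $F(v^*)=1-\alpha$. Let $\mathcal D_n$ be the supremum of $D$ over all information policies and all their equilibria.

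Call $F$ *locally smooth* if it has a positive continuous density $f$ near $v^*$. In that case, for $V\in(v^*,\bar v)$ put
$$r(V)=\frac{f(v^*)(V-v^*)}{F(V)-F(v^*)},\qquad \gamma(V)=\sqrt{\frac{(1-\alpha)(1-F(V))}{\alpha F(V)}}.$$
Both tend to $1$ as $V\downarrow v^*$, and $r_*=\inf_Vr(V)$ lies in $(0,1]$. With $\Phi$ and $\phi$ the standard normal distribution function and density, define
$$c(r)=\int_{-\infty}^\infty\frac{\Phi(z)^r-\Phi(z)}{1-r}\,dz,\qquad c(1)=-\int_{-\infty}^\infty\Phi(z)\log\Phi(z)\,dz\approx0.903.$$
The function $c$ is positive, continuous and decreasing on $(0,\infty)$.

**Theorem 2.** *For every $F$, $\mathcal D_n=o(n)$. If $F$ is locally smooth, then*
$$c(1)\le\sup_V\gamma(V)c(r(V))\le\liminf_{n\to\infty}\frac{\mathcal D_n}{\sigma_n}\le\limsup_{n\to\infty}\frac{\mathcal D_n}{\sigma_n}\le c(r_*).$$
*The lower bound is achieved by policies that send at most one message. In particular, if $F$ is also concave on $[v^*,\bar v]$, then $r_*=1$ and $\mathcal D_n/\sigma_n\to c(1)$.*

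The dependence of the upper bound on $r_*$ is sharp. Let the density be constant up to $v^*+\epsilon^2$ and $1/r$ times as large beyond, where $r<1$. Taking $V=v^*+\epsilon$ shows that both bounds tend to $c(r)$ as $\epsilon\to0$.

The upper bound rests on three lemmas. The first expresses the option to preempt. For $0<t<\bar v$, let
$$\ell_{i,t}(v)=\Pr(i\text{ loses and }T<t\mid v_i=v),\qquad M(t)=\sup_{v>t}\frac{F(v)-F(t)}{v-t}.$$

**Lemma 2.** *In every equilibrium, $(v-t)\ell_{i,t}(v)\le U_i(t)$ for $v>t$, and $\int_t^{\bar v}\ell_{i,t}\,dF\le M(t)U_i(t)$.*

Call a quantity *negligible* if it is $O(e^{-an})$ for some $a>0$, uniformly over policies and equilibria. The second lemma says that the queue cannot stay open much past time $v^*$.

**Lemma 3.** *For every $F$ and every $\delta\in(0,v^*)$, both $\Pr(T<v^*-\delta)$ and $\bar x(v^*-\delta)$ are negligible.*

The third lemma solves the inequality that preemption imposes in the limit.

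**Lemma 4.** *Let $0<r<1$. Let $Z$ be standard normal, and let $H$ be integrable with $\mathbb EH_+^m<\infty$ for some $m>1/r$. Suppose that*
$$\mathbb E[\,y+rZ-(1-r)H;\ H>y\,]\le0$$
*for all real $y$ outside a countable set. Then $\mathbb EH\le c(r)$.*

The lower bound uses the following policies.

**Definition 2.** An *alarm policy* is given by times $t_1>\dots>t_{k-1}>0$. The announcer records the number $j$ of items remaining when the clock reaches $t_1$. If $1\le j<k$, she announces $j$ at time $t_j$. She sends no other message.

Longer lines are announced earlier, so silence is good news. We choose the times so that the hope of continued silence exactly compensates a given type $V$ for the risk of a rush.

**Proposition 1.** *For every $F$, $2\le k<n$ and $V\in(0,\bar v)$, some alarm policy has a cutoff equilibrium in which, for a number $\rho_n>0$,*
$$\bar x(v)=G(v)\quad(v>V),\qquad G(v)-\rho_n\le\bar x(v)\le1-\rho_n\quad(v\le V).$$

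**Proposition 2.** *If $F$ is locally smooth and $V\in(v^*,\bar v)$, these equilibria satisfy*
$$\liminf_{n\to\infty}\frac{n(F(V)-F(v^*))\rho_n}{\sigma_n}\ge\gamma(V)c(r(V)).$$

*Proof of Theorem 2.* Let $X(t)=\#\{i:v_i\ge t\}-k$. The $k$ winners have values at least $T$, and hence so do the $k$ highest-value agents. Thus $X(T)\ge0$ and

$$D\le\mathbb EX(T). \tag{4}$$

Lemma 3 now gives $\mathcal D_n\le n(F(v^*)-F(v^*-\delta))+o(n)$ for each $\delta$, so $\mathcal D_n=o(n)$.

Assume from here that $F$ is locally smooth. Outside a negligible event, every agent with value above $v^*+\delta$ is among the highest $k$. The equilibrium of Proposition 1 therefore has
$$D\ge n(F(V)-F(v^*+\delta))\rho_n-o(1).$$
Proposition 2 gives the lower bound on letting $\delta\to0$. We prove the upper bound in three steps, along an arbitrary sequence of policies and equilibria.

*Step 1: aggregation.* Fix $r\in(0,r_*)$. Chord slopes of $F$ depend continuously on their endpoints when the left endpoint is near $v^*$. Hence $M(t)\to f(v^*)/r_*$ as $t\to v^*$. Choose $\delta$ so that $M(t)\le f(v)/r$ whenever $t$ and $v$ are within $\delta$ of $v^*$.

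Let $A(t)$ count the winners with values below $t$. The losers with values at least $t$ number $X(t)+A(t)$. For $|t-v^*|\le\delta$, summing Lemma 2 over agents and using Lemma 3 gives
$$\mathbb E[X(t)+A(t);T<t]\le M(t)\,n\int_0^t\bar x(v)\,dv\le\frac1r\,\mathbb EA(t)+\text{negligible}.$$
Since winners have values at least $T$, we have $A(t)\le(X(T)-X(t))\mathbf 1\{T<t\}$. Rearranging,

$$\mathbb E[X(t)-(1-r)X(T);\ T<t]\le\text{negligible}. \tag{5}$$

By Lemma 3, this holds uniformly over all $t\in(0,v^*+\delta]$.

*Step 2: moments.* Write $X(t)/\sigma_n=y_n(t)+Z_n(t)$, where $y_n(t)=n(F(v^*)-F(t))/\sigma_n$. Up to rounding, $Z_n$ is a multiple of the empirical process. By the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical distribution function is uniformly within $s$ of $F$ except with probability at most $2e^{-2ns^2}$ (Massart, 1990). So every moment of $R=\sup_t|Z_n(t)|$ is bounded in $n$.

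Put $H=y_n(T)$. Then $H\ge-R$, and $\{T<t\}=\{H>y_n(t)\}$. For $0\le y<y_n(0)$, inequality (5) gives
$$y\Pr(H>y)\le\mathbb E[(1-r)H+2R;\ H>y]+\text{negligible}.$$
Fix an integer $m>1/r$. Multiply by $(m-1)y^{m-2}$ and integrate over this range, whose length is $O(\sqrt n)$. With Hölder's inequality, we obtain
$$(r-1/m)\|H_+\|_m^m\le2\|R\|_m\|H_+\|_m^{m-1}+o(1).$$
Hence $H$ is bounded in $L^m$, and $T\to v^*$ in probability.

*Step 3: the limit.* The empirical process is asymptotically equicontinuous, by Donsker's theorem. Hence $Z_n(t_n)-Z_n(v^*)\to0$ in probability for any random $t_n$ tending to $v^*$ in probability. The bound on $R$ upgrades this to convergence in $L^1$.

Every subsequence has a further subsequence along which $(H,Z_n(v^*))$ converges in law, say to $(H_\infty,Z)$, with $Z$ standard normal. Divide (5) by $\sigma_n$ and take $t=y_n^{-1}(y)$, where $y$ is not an atom of $H_\infty$. In the limit we obtain the hypothesis of Lemma 4. By (4) and uniform integrability, along this subsequence
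$$\limsup D/\sigma_n\le\mathbb E[H_\infty+Z]\le c(r).$$
Letting $r\uparrow r_*$ completes the proof. ∎

*Remark.* If $F$ is concave, there is also a bound for all $n$ and $k$. Take $\alpha=k/n$. Inequality (5) then holds with $r=1$ and no error, so $y\Pr(H>y)\le\mathbb E[R;H>y]$. Step 2 with $m=2$ gives $\|H_+\|_2\le2\|R\|_2$. Since $\sigma_n\|R\|_2\le\sqrt n$, every equilibrium of every policy has $D\le3\sqrt n$.

## 4 Welfare

Time in line is wasted, so total surplus is the sum of the agents' payoffs. By (1), its expectation is
$$S=n\int_0^{\bar v}\bar x(v)(1-F(v))\,dv.$$
Let $S_0$ be the surplus of the benchmark, in which $\bar x=G$. Let $\mathcal W_n$ be the supremum of $S-S_0$ over all policies and equilibria. For locally smooth $F$ and $V\in(v^*,\bar v)$, define
$$g(V)=\frac{\alpha}{f(v^*)}-\frac{\int_{v^*}^V(1-F(v))\,dv}{F(V)-F(v^*)}.$$
When $F$ has a positive density, this is the inverse hazard rate at $v^*$ minus its average over the types in $(v^*,V)$. It measures the gain from moving an item from one of those types to a marginal one. Note that $g(V)\to0$ as $V\downarrow v^*$.

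**Theorem 3.** *If $F$ is locally smooth, then*
$$\sup_V\gamma(V)c(r(V))g(V)\le\liminf_{n\to\infty}\frac{\mathcal W_n}{\sigma_n}\le\limsup_{n\to\infty}\frac{\mathcal W_n}{\sigma_n}\le c(r_*)\sup_Vg(V).$$
*Thus if $g(V)>0$ for some $V$, then $\mathcal W_n=\Theta(\sqrt n)$ and alarm policies attain this order. Otherwise $\mathcal W_n=o(\sqrt n)$. The same statements hold for the largest surplus loss, with $-g$ in place of $g$.*

*Proof.* Define the signed measure $d\Psi=\frac{\alpha}{f(v^*)}\,dF-(1-F)\,dv$. All items are allocated, so $\int\bar x\,dF=\int G\,dF$. Hence
$$S-S_0=n\int(G-\bar x)\,d\Psi,\qquad\Psi((v^*,V])=g(V)(F(V)-F(v^*)).$$
Within $\delta$ of $v^*$ we have $|d\Psi|\le\eta(\delta)\,dF$, where $\eta(\delta)\to0$ as $\delta\to0$.

By the definition of $D$, we have $n\int(G-\bar x)^+dF\le D$, and so $n\int|G-\bar x|\,dF\le2D$. With $\chi=\mathbf 1_{(v^*,\bar v]}$, we also have $n\int|G-\chi|\,dF=\mathbb E|X(v^*)|\le\sigma_n+1$. By Theorem 2, both $n\int|G-\bar x|\,dF$ and $n\int|\chi-\bar x|\,dF$ are uniformly $O(\sqrt n)$.

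Put $\lambda(v)=\chi(v)\big(1-\bar x(\max\{v,v^*+\delta\})\big)$. By Lemma 3 and Hoeffding's inequality, $G-\bar x-\lambda$ is negligible at distance more than $\delta$ from $v^*$. Elsewhere its absolute value is at most $|G-\bar x|+|\chi-\bar x|$. Therefore

$$S-S_0=n\int\lambda\,d\Psi+O(\eta(\delta)\sqrt n)+o(1), \tag{6}$$

where the constant in the $O$ term does not depend on $\delta$.

On $(v^*,\bar v]$ the function $\lambda$ is nonnegative and nonincreasing, so it is a mixture of indicators of intervals $(v^*,V]$. It follows that
$$(\inf g)\int\lambda\,dF\le\int\lambda\,d\Psi\le(\sup g)\int\lambda\,dF.$$
Next, $\lambda\le(G-\bar x)^++\min\{\lambda,1-G\}$. For fixed $\delta$, the bound on $\int|\chi-\bar x|\,dF$ gives $\sup\lambda=O(n^{-1/2})$. Moreover $1-G(v)$ is negligible for each $v>v^*$. Dominated convergence thus gives $n\int\lambda\,dF\le D+o(\sqrt n)$. Theorem 2 and (6) now yield the upper bounds on gain and loss, on letting $n\to\infty$ and then $\delta\to0$.

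In the equilibrium of Proposition 1, with $V>v^*+\delta$, the function $\lambda$ differs negligibly from $\rho_n\mathbf 1_{(v^*,V]}$. So (6) gives
$$S-S_0=g(V)\,n(F(V)-F(v^*))\rho_n+o(\sqrt n).$$
Proposition 2 gives the lower bound on the gain when $g(V)>0$, and on the loss when $g(V)<0$. The benchmark shows that both suprema are at least $0$. ∎

A strictly increasing hazard rate makes $g$ positive everywhere. For example, let values be uniform on $[0,1]$ and $\alpha=1/2$. For large $n$, the best information policy gains between $0.033\sqrt n$ and $0.113\sqrt n$. Replacing the queue by a lottery gains about $n/8$.

## 5 Conclusion

In a cutoff equilibrium, information distorts the allocation exactly when it pushes the market-clearing wait above the time left. Across all equilibria, preemption confines the distortion to the scale of the uncertainty in aggregate demand, and one well-timed message reaches that scale. A distributor who wants a gain proportional to the size of the market must change the allocation rule.

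Three questions remain open. Our bounds do not determine the leading constant for welfare, or for misallocation under a general distribution with $r_*<1$. We have not found the exactly optimal policy for fixed $n$. Finally, we do not know whether Theorem 1 has an analogue for asymmetric equilibria.

## Appendix A: Omitted Proofs

*Proof of Lemma 1.* Fix the round and $v\in(0,V)$. All probabilities are conditional as in Section 2.3. Let $O$ be the event that the queue is open at the start of the round in which type $v$ attempts. Let $\xi$ be $v$ minus the time of that round, so that $\xi\ge0$ on $O$. Let $\tilde q$ be his chance of success given $O$ and the messages up to that round.

We have $\tilde q=1$ unless the round is a rush, so $\tilde q\ge q_0$. Only higher types attempt earlier, so $\{Y<v\}\subseteq O$. Both terms on the right of

$$x(v)-q_0\Gamma(v)=\mathbb E[\tilde q-q_0;O]+q_0(\Pr(O)-\Gamma(v)) \tag{7}$$

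are therefore nonnegative. This proves part 1.

Let $v<t$. For part 2 it suffices to bound (7) below by $\varepsilon\Pr(O)$. If $\Gamma(v)\le\Pr(O)/2$, any $\varepsilon\le q_0/2$ works. Assume then that $\Gamma(v)>\Pr(O)/2$.

Put $K=\binom{n-1}{n-k}$ and $L=\int_0^v(F(w)/F(v))^{n-k}dw$. By (2) and a union bound, at every round

$$(F(w)/F(V))^{n-k}\le\Gamma(w)\le K(F(w)/F(V))^{n-k}. \tag{8}$$

Let $P'$ and $\Gamma'$ refer to the round in which $v$ attempts, whose cutoff is at least $v$. Since news is not late, on $O$ we have
$$\xi\le v-P'\le\int_0^v\Gamma'\le KL.$$
On the other hand, part 1 and (8) give
$$\mathbb E[\xi;O]\ge U(v)\ge q_0\int_0^v\Gamma\ge\frac{q_0L\,\Gamma(v)}K\ge\frac{q_0L\Pr(O)}{2K}.$$
So $\zeta=\xi/(KL)$ lies in $[0,1]$ on $O$, and $\mathbb E[\zeta\mid O]\ge q_0/(2K^2)$.

For $s\in(0,v)$, the time $v-s$ is still to come. Type $v$ could attempt in its first round if he has not attempted before. He would then surely succeed on $O\cap\{\xi>s\}$, and he would lose nothing on $\{\xi\le s\}$. Since this deviation is unprofitable,
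$$s\Pr(\xi>s\mid O)\le\mathbb E[\tilde q\,\xi\,\mathbf 1\{\xi>s\}\mid O].$$
Choose an integer $m$ with $1-1/m>q_0$. Multiplying by $(m-1)s^{m-2}$ and integrating gives $(1-1/m)\mathbb E[\zeta^m\mid O]\le\mathbb E[\tilde q\zeta^m\mid O]$. By Jensen's inequality,
$$\mathbb E[\tilde q-q_0\mid O]\ge\mathbb E[(\tilde q-q_0)\zeta^m\mid O]\ge\Big(1-\frac1m-q_0\Big)\Big(\frac{q_0}{2K^2}\Big)^m.$$
Take $\varepsilon$ to be the smaller of this constant and $q_0/2$. ∎

*Proof of Lemma 2.* Let $T_i$ be the filling time in the $i$-absent play, and put $\omega=\Pr(T_i<t)$. Call a plan *delayed* if it attempts only at times below $t$. Let $\tilde U(v)$ be the supremum of type $v$'s payoff over delayed plans.

The function $\tilde U$ is convex and Lipschitz, and $\tilde U\le U_i$. Attempting at a fixed time $s<t$ wins on $\{T_i<s\}$. Letting $s\uparrow t$ gives $\tilde U(\bar v)\ge(\bar v-t)\omega$.

Fix $v>t$ and a delayed plan $a$. Let $e$ be type $v$'s equilibrium plan. Once the rounds at time $t$ are over, the agent knows whether $e$ would have attempted yet. So we can form two new plans:

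- Plan $a'$ follows $e$ if $e$ would not yet have attempted, and follows $a$ otherwise.
- Plan $e'$ follows $a$ if $e$ would not yet have attempted, and follows $e$ otherwise.

The payoffs of $a'$ and $e'$ sum to those of $a$ and $e$. Since $e$ is optimal for type $v$, plan $a'$ is at least as good for him as $a$.

Plan $a'$ is delayed, so it wins only on $\{T_i<t\}$. Suppose that $e$ loses and the queue fills at a time below $t$. Then $e$ has not attempted by time $t$, so $T_i<t$ and $a'$ loses as well. Thus $a'$ wins with probability at most $\omega-\ell_{i,t}(v)$. Evaluating $a'$ at a type $w<v$ and taking the supremum over $a$ gives
$$\tilde U(w)\ge\tilde U(v)-(v-w)(\omega-\ell_{i,t}(v)).$$
Hence the nonincreasing function $h(v)=\omega-\tilde U'(v-)$ satisfies $h\ge\ell_{i,t}\ge0$, and
$$\int_t^{\bar v}h\,dv=(\bar v-t)\omega-\tilde U(\bar v)+\tilde U(t)\le U_i(t).$$
Monotonicity of $h$ gives the first claim. It also makes $h$ a mixture of indicators of intervals $(t,v)$, so $\int_t^{\bar v}h\,dF\le M(t)\int_t^{\bar v}h\,dv$. This gives the second. ∎

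*Proof of Lemma 3.* Write $\omega(t)=\Pr(T<t)$ and $t_*=v^*-\delta$. By Hoeffding's inequality there is $a>0$ such that, outside a negligible event, at least $k+an$ agents have values above $v^*-\delta/2$. At least $an$ of them lose. With $b=a\delta/2$, the first part of Lemma 2 gives

$$b\,\omega(t)\le\int_0^t\bar x(v)\,dv+\text{negligible}\qquad(0<t\le t_*). \tag{9}$$

Let $s_0=\min\{b/4,t_*\}$, and let $v<s$ with $s_0\le s\le\bar v$. Type $v$ joins only at times below $s$, so $x_i(v)\le\Pr(T_i<s)$. If $v_i<s$ and $T_i<s$, then almost surely agent $i$ has not attempted by time $s$, so $T<s$. By independence,
$$F(s)\Pr(T_i<s)\le\Pr(v_i<s,\ T<s).$$
At most $2nF(s)$ agents have values below $s$, outside an event that is negligible uniformly in $s\ge s_0$. Averaging over $i$ gives

$$\bar x(v)\le2\omega(s)+\text{negligible}. \tag{10}$$

Insert (10) in (9), using $s=s_0$ for $v<s_0$ and $s\downarrow v$ otherwise. For $t\in[s_0,t_*]$ we get
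$$b\,\omega(t)\le2s_0\,\omega(t)+2\int_{s_0}^t\omega(v)\,dv+\text{negligible}.$$
Since $2s_0\le b/2$, Gronwall's inequality shows that $\omega(t_*)$ is negligible. Applying this with $\delta/2$ and using (10) proves the claim about $\bar x$. ∎

*Proof of Lemma 4.* By one-sided limits, the hypothesis holds for every $y$, and also with $\{H\ge y\}$ in place of $\{H>y\}$. Let $h$ be the nonincreasing rearrangement of $H$ on $(0,1)$, and let $I(u)=\int_0^uh$. Let $\psi(u)=\phi(\Phi^{-1}(u))$, which is the largest value of $\mathbb E[-Z;B]$ over events $B$ of probability $u$. Both $I$ and $\psi$ are concave.

The hypothesis gives $uy\le r\psi(u)+(1-r)I(u)$ at $u=\Pr(H>y)$ and at $u=\Pr(H\ge y)$. By concavity, this also holds between those points. Hence $uh(u)\le r\psi(u)+(1-r)I(u)$ for all $u\in(0,1)$, so almost everywhere
$$(u^{r-1}I(u))'\le ru^{r-2}\psi(u).$$
By Hölder's inequality, $u^{r-1}I(u)\le\|H_+\|_m\,u^{r-1/m}$, which tends to $0$ with $u$. Integrating,
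$$\mathbb EH=I(1)\le r\int\Phi^{r-2}\phi^2\,dz=\frac1{r-1}\int z\,d(\Phi^r-\Phi)=c(r).$$
The last two equalities use integration by parts and $\int z\,d\Phi=0$. ∎

## Appendix B: Alarm Policies

*Proof of Proposition 1.* Let $\pi_j$ be the probability that exactly $k-j$ of an agent's rivals have values above $V$. Put $\Pi_j=\sum_{l=j}^k\pi_l$, so that $\Pi_1=G(V)$. With $G_j$ as in (2), set
$$P_j=\int_0^V(1-G_j)\,dv,\qquad\beta_j(v)=v-\frac{\int_0^vG_j}{G_j(v)},\qquad\beta_j(0)=0.$$
Then $P_1>\dots>P_k>0$, and $\beta_j$ increases strictly to $\beta_j(V)=P_j$.

*After an alarm.* Suppose it is known that $j$ items remain and that the outside rivals have values at most $V$. For $0\le w<V$, define
$$q_j(w)=\frac{\int_w^VG_j\,dF}{F(V)-F(w)},\qquad h_j(w)=w-\frac{\int_0^wG_j\,dv}{q_j(w)}.$$
These extend continuously by $q_j(V)=1$ and $h_j(V)=P_j$. Direct substitution gives

$$P_j-h_j(w)=\int_w^V(1-G_j)\,dv+(1-q_j(w))(w-h_j(w))\ge0. \tag{11}$$

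Let the clock read $h_j(w)$, where $0<w<V$. We claim that it is an equilibrium for types $v\ge w$ to attempt at once and for lower types to bid $\beta_j(v)$. These bids are feasible because $q_j(w)>G_j(w)$ implies $\beta_j(w)<h_j(w)$.

An immediate attempt succeeds with probability $q_j(w)$. Indeed, uniform tie-breaking is equivalent to redrawing the agent's value from $F$ restricted to $[w,V]$ and ranking by value. The proposed payoff is therefore
$$u_j(v)=\int_0^vG_j\quad(v\le w),\qquad u_j(v)=q_j(w)(v-h_j(w))\quad(v\ge w).$$
This function is convex and $1$-Lipschitz. The payoff from an immediate attempt, or from a bid $\beta_j(z)$ with $z\le w$, is one of its supporting lines. Bids strictly between $\beta_j(w)$ and $h_j(w)$ are dominated by $\beta_j(w)$. This proves the claim. A type above $w$ who has failed to attempt optimally bids $\beta_j(w)$.

*The alarm times.* Put $t_k=P_k$, $w_k=V$ and $q_k=1$, and define $u_k$ by the same formula. Given $t_{j+1}\in(0,P_{j+1}]$, choose $w_j$ so that $t_j=h_j(w_j)$ and $q_j=q_j(w_j)$ satisfy

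$$\Pi_{j+1}(t_j-t_{j+1})=\pi_j(1-q_j)(V-t_j). \tag{12}$$

At $w_j=0$ the left side is negative and the right side is positive. At $w_j=V$ the left side is positive and the right side is zero. So a solution exists in $(0,V)$. It has $t_{j+1}<t_j\le P_j$ by (11) and (12). Backward induction on (12) gives

$$\sum_{l=j}^k\pi_lu_l(V)=\Pi_j(V-t_j)\qquad(1\le j\le k). \tag{13}$$

*Initial bids.* A type $v\le V$ bids $\beta_k(v)\le t_k$. A type $v>V$ bids
$$b(v)=\frac{t_1G(V)+\int_V^vy\,dG(y)}{G(v)},$$
which increases strictly from $t_1$. After an alarm, agents play as above. The proposed payoff is $U(v)=\sum_j\pi_ju_j(v)$ for $v\le V$. By (13), it is $U(V)+\int_V^vG$ for $v>V$. Thus $U$ is convex.

The payoff from a bid $b(z)$ is a supporting line of $U$, and bids above $b(\bar v)$ are dominated. It remains to consider bids of at most $t_1$.

Take first a type $v\le V$. A bid of at most $t_k$ can succeed only when $j=k$, and there $\beta_k(v)$ is optimal. A bid $s\in(t_j,t_{j-1}]$, with $2\le j\le k$, replaces $u_l(v)$ by $v-s$ in the states $l\ge j$. This is unprofitable, since (13) and the Lipschitz bound give
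$$\sum_{l\ge j}\pi_lu_l(v)\ge\Pi_j(v-t_j)>\Pi_j(v-s).$$

Now take a type $v>V$. A plan with initial bid at most $t_1$ wins with probability at most $G(V)$, and it gives type $V$ at most $U(V)$. It therefore gives type $v$ at most $U(V)+G(V)(v-V)\le U(v)$. Every message occurs with positive probability, so beliefs follow from Bayes' rule. The strategies form an equilibrium.

*The allocation.* Types above $V$ attempt first and in order of value, so they win with probability $G(v)$. In state $j$, a type $v\le V$ wins with probability $q_j$ if $v\ge w_j$, and with probability $G_j(v)\le q_j$ otherwise. In both cases this lies between $G_j(v)-(1-q_j)$ and $q_j$. Since $\sum_j\pi_jG_j=G$ on $[0,V]$, the stated bounds hold with $\rho_n=\sum_j\pi_j(1-q_j)$. ∎

*Proof of Proposition 2.* Write $\theta=F(V)$, $f=f(v^*)$, $r=r(V)$ and $\gamma=\gamma(V)$. Put
$$s_n=\sqrt{n\theta(1-\theta)},\qquad z_j=\frac{(n-1)\theta-(n-k+j-1)}{s_n}.$$
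Fix $B>0$ and consider the states with $|z_j|\le B$. For large $n$ they satisfy $1\le j<k$. All estimates below are uniform over these states.

The de Moivre–Laplace theorem gives $\pi_j=(1+o(1))\phi(z_j)/s_n$ and $\Pi_{j+1}=\Phi(z_j)+o(1)$. By Hoeffding's inequality, $G_j(v^*-\delta)$ and $1-G_j(v^*+\delta)$ are negligible for each small $\delta>0$. Hence $P_j\to v^*$.

Also $t_j\to v^*$. On one side, $t_j\le P_j$. On the other, the announcer records $j$ with probability at least $\theta\pi_j$, and then $T\le t_j$. This probability has order $n^{-1/2}$, so Lemma 3 rules out $t_j<v^*-\delta$.

*The spacing of the $P_j$.* By symmetry among the $n-k+j$ agents outside, $\int_0^VG_j\,dF=\theta j/(n-k+j)$. Therefore
$$\int_0^V(G_{j+1}-G_j)\,dF=(1+o(1))\frac{1-\alpha}{n\theta}.$$
The integrand is nonnegative, and it is negligible away from $v^*$. Replacing $dF$ by $f\,dv$ gives

$$\frac{nf}{\sigma_n}(P_j-P_{j+1})=\frac{\gamma+o(1)}{s_n}. \tag{14}$$

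*The size of a rush.* Let $y_j=nf(P_j-t_j)/\sigma_n\ge0$. We claim that

$$\frac{n(\theta-F(v^*))(1-q_j)}{\sigma_n}=(1+o(1))y_j+o(1). \tag{15}$$

Fix a small $\delta>0$. If $w_j>v^*+\delta$, then $1-q_j$ is negligible, and so is $y_j$ by (11). Otherwise $v^*-\delta\le t_j\le w_j\le v^*+\delta$ for large $n$. In that case,
$$(\theta-F(w_j))(1-q_j)=\int_{w_j}^V(1-G_j)\,dF=\tilde f\int_{w_j}^V(1-G_j)\,dv+\text{negligible},$$
where $\tilde f$ is a value of the density within $\delta$ of $v^*$. By (11), the last integral differs from $P_j-t_j$ by at most $2\delta(1-q_j)$. Letting $\delta\to0$ proves (15).

*The recursion.* Multiply (12) by $nf/(\sigma_n\Pi_{j+1})$, apply (15), and subtract the result from (14). This gives
$$\Big(1+\frac{r+o(1)}{s_n}\,\frac{\phi(z_j)}{\Phi(z_j)}\Big)y_j=y_{j+1}+\frac{\gamma+o(1)}{s_n}.$$
The points $z_j$ are spaced $1/s_n$ apart and increase as $j$ falls. Iterate from the end $z=-B$ and discard the nonnegative initial term. Since $\phi/\Phi=(\log\Phi)'$, the resulting Riemann sums give
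$$y_j\ge\gamma\int_{-B}^{z_j}\Big(\frac{\Phi(z)}{\Phi(z_j)}\Big)^rdz-o(1).$$
Multiply by $\pi_j$, sum over these states, and use (15). The lower limit in the proposition is then at least
$$\gamma\int_{-B}^B\Phi(z)^r\int_z^B\Phi(z')^{-r}\phi(z')\,dz'\,dz.$$
As $B\to\infty$, this increases to $\gamma c(r)$. ∎

*Verification of Example 1.* We use the strategies from the proof of Proposition 1, with $V=1/2$ and $t_1=2/9$. Here $\pi_1=1/2$, $\pi_2=1/4$, $t_2=1/6$ and $u_2(V)=1/3$. Also $h_1(w)=w/(1+2w)$ and $q_1(w)=\frac12+w$.

A message at time $\tau$ causes the types in $[\tau/(1-2\tau),1/2]$ to rush. This interval is nondegenerate, so the allocation is inefficient. For every $\tau$, type $V$ receives $u_1(V)=1/4$ after the message. Hence $U(V)=5/24=G(V)(V-2/9)$, which is (13) for $j=1$.

An initial bid $s\in(1/6,2/9]$ changes type $V$'s payoff by
$$\tfrac12\Pr(\tau<s)\big(\tfrac12-s-\tfrac14\big)+\tfrac14\big(\tfrac12-s-\tfrac13\big)=0.$$
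Lower types gain no more, by the Lipschitz bound. The remaining deviations are ruled out as in Proposition 1. Finally, if no message has come by $t\in(1/6,2/9)$, Bayes' rule gives
$$\mu(1)=\frac{\frac12\Pr(\tau<t)}{\frac12\Pr(\tau<t)+\frac14}=12t-2.\qquad∎$$
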